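# Poincaré inequalities in punctured domains with no loss in the constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb, Seiringer and Yngvason showed that in a magnetic Poincaré inequality the $L^p$-norm of the gradient need only be taken over part of the domain, provided a weaker norm over the remaining part is added and the sharp constant is lowered by some $\varepsilon>0$. They asserted that $\varepsilon$ cannot be zero. We prove that it can, for $1<p<\infty$, on domains with a mildly regular boundary. The result holds for almost every value of the parameter that measures the distance to the ground states, and for every value in the non-magnetic and the $L^2$ cases. On Lipschitz domains the loss can be unavoidable, and we bound the constant of the error term by a power of $1/\varepsilon$. Under the cone property alone this constant can grow arbitrarily fast. We also find the optimal dependence on the volume of the removed set, and show that the inequality can fail at the critical Sobolev exponent.

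## 1. Introduction

Let $f$ have mean zero on $(0,1)$, and split this interval into measurable sets $\Lambda$ and $\Gamma$. The linear map that recovers $f$ from $f'$ has norm $1/\pi$ from $L^2$ to $L^2$ and norm $1/2$ from $L^1$ to $L^2$. Hence
$$\|f\|_{L^2}\le \tfrac1\pi\|f'\|_{L^2(\Lambda)}+\tfrac12\|f'\|_{L^1(\Gamma)} .$$
Measuring the derivative on $\Gamma$ in a weaker norm costs nothing in the sharp constant $1/\pi$. We ask how far this persists in higher dimensions, for other exponents, and in a magnetic field.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded, open and connected, with the cone property. Let $A:\Omega\to\mathbb R^n$ be bounded and measurable, and put $D=\nabla+iA$. Functions are complex valued, $\|\cdot\|_t$ is the norm of $L^t(\Omega)$, and $t'=t/(t-1)$. Fix exponents
$$1\le q\le\infty,\qquad r=\max\{1,nq/(n+q)\},\qquad r<p\le\infty ,$$
where $r=n$ if $q=\infty$. Put $Y=L^r$ if $q<\infty$, and let $Y$ be the Lorentz space $L^{n,1}$ if $q=\infty$.

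Let $E$ be the infimum of $\|Df\|_p/\|f\|_q$ over $W^{1,p}(\Omega)$. Let $\mathcal M$ consist of the minimizers and $0$, and let $d(f)$ be the $L^q$-distance from $f$ to $\mathcal M$. Given $0<\delta\le1$, call $f\in W^{1,p}(\Omega)$ *admissible* if $d(f)\ge\delta\|f\|_q$. The sharp constant for such functions is
$$e(\delta)=\inf\{\|Df\|_p:\ \|f\|_q=1,\ d(f)\ge\delta\}.$$
This is $E_A^{p,q}+1/S^{p,q}_\delta$ in the notation of [LSY], and $e(\delta)>E$ by [LSY, Thm. 2]. We set $e(\delta)=E$ for $\delta\le0$. We consider only $\delta$ with $e(\delta)<\infty$, since otherwise no $f\neq0$ is admissible. Throughout, $\Lambda\subset\Omega$ is measurable and $\Gamma=\Omega\setminus\Lambda$.

**Theorem 1** (Lieb, Seiringer and Yngvason [LSY, Thm. 3]). *Let $q<\infty$. For every $\varepsilon>0$ there is a $C$ such that, for all $\Lambda$ and all admissible $f$,*
$$\|Df\|_{L^p(\Lambda)}+C\|Df\|_{Y(\Gamma)}\ge(e(\delta)-\varepsilon)\|f\|_q. \tag{1}$$
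*For $q=\infty$ the same holds with $Y$ replaced by $L^s$, for any $s>n$.*

Inequalities of this type are used in the theory of the Bose gas [LSSY, Ch. 4]. Theorem 1 is proved by compactness, which gives no information on $C$. Remark 3 after Corollary 1 of [LSY] asserts that $C$ must diverge as $\varepsilon\to0$, because an extremal function would otherwise violate (1). That remark is incorrect. If an extremal has bounded gradient, then removing $\Gamma$ lowers its $L^p$ gradient norm by at most a multiple of $\|Df\|_{L^1(\Gamma)}$, and the second term of (1) pays for this.

Call $\delta$ *regular* if $e(\delta)-e(\delta')\le \mathrm{const}\,(\delta-\delta')$ for all $\delta'<\delta$. Our main result is the following.

**Theorem 2** (Punctured domains with $\varepsilon=0$). *Let $p<\infty$, and assume one of:*

- (H1) *$q>n/(n-1)$, and $\Omega$ is convex or of class $C^1$;*
- (H2) *$q\le n/(n-1)$, $\Omega$ is of class $C^{1,\alpha}$, and $A\in C^{0,\alpha}$, for some $\alpha>0$.*

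(a) *If $\delta$ is regular, there is a $C$ such that, for all $\Lambda$ and all admissible $f$,*
$$\|Df\|_{L^p(\Lambda)}+C\|Df\|_{Y(\Gamma)}\ge e(\delta)\|f\|_q. \tag{2}$$

(b) *Almost every $\delta$ is regular. Every $\delta$ is regular if $A=0$ or if $p=q=2$. Every $\delta<1$ is regular if $\mathcal M$ is a linear space.*

(c) *For every $\delta$ there is a $K$ such that, if $f$ is admissible, $\|f\|_q=1$ and $\kappa:=\|Df\|_{Y(\Gamma)}<1/K$, then*
$$\|Df\|_{L^p(\Lambda)}\ge(1-K\kappa)\,e(\delta-K\kappa). \tag{3}$$

Behind it lies an approximation theorem in which one of the two constants is exactly 1.

**Theorem 3** (Approximation without increase of the gradient norm). *Under the hypotheses of Theorem 2, let $q\neq n/(n-1)$. There is a $K$ with the following property. If $f\in W^{1,p}(\Omega)$ and $Df=F+G$ with $F,G\in L^p$, then some $u\in W^{1,p}(\Omega)$ satisfies*
$$\|Du\|_p\le\|F\|_p,\qquad \|f-u\|_q\le K\|G\|_Y. \tag{4}$$

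One would like (2) under the hypotheses of Theorem 1 alone. This is false, and the next theorem describes what remains true. Let $C(\varepsilon)$ be the least constant in (1).

**Theorem 4** (Rough domains).

(a) *$C(\varepsilon)$ is finite for $q=\infty$ and $Y=L^{n,1}$ as well.*

(b) *If $\Omega$ is Lipschitz, $p<\infty$ and $\delta$ is regular, then $C(\varepsilon)\le K\varepsilon^{-\beta}$ for some $K,\beta<\infty$.*

*In the next two statements $A=0$, $p=q=2$ and $\delta=1$.*

(c) *There are Lipschitz domains in $\mathbb R^2$ and $\mathbb R^3$ for which $C(\varepsilon)\ge c\varepsilon^{-1/3}$ and $C(\varepsilon)\ge c\varepsilon^{-1/18}$, respectively, for small $\varepsilon$.*

(d) *For every function $\Theta:(0,1)\to(0,\infty)$ there is a planar domain with the cone property for which $C(\varepsilon_k)\ge\Theta(\varepsilon_k)$ along a sequence $\varepsilon_k\to0$.*

Thus the upper bound on $C$ requested in [LSY, §5] exists on Lipschitz domains, while no universal rate exists for domains with the cone property.

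**Corollary 1** (Optimal volume dependence). *For every $1\le q\le\infty$, the norm $\|Df\|_{Y(\Gamma)}$ in (1) and (2) may be replaced by $|\Gamma|^{1/r-1/p}\|Df\|_{L^p(\Gamma)}$. For $A=0$ and $\varepsilon<e(\delta)$ the exponent cannot be increased.*

The optimal exponent was left open in [LSY] for $q=\infty$ and for $q<n/(n-1)$. Also left open was the critical case $p=r$, in which the existence of minimizers is unclear.

**Theorem 5** (The critical case). *Let $1<p<n$, $q=np/(n-p)$, $\Omega=(0,1)^n$ and $A(x)=(0,m^2x_1,0,\dots,0)$. For all large integers $m$ the infimum $E$ is not attained. Hence $e(\delta)=E$ for all $\delta$, and Theorems 2 and 3 of [LSY] do not extend to this case.*

*Remarks.* 1. Hypothesis (H1) asks nothing more of $A$, and it covers $p=q=2$ on a cube in $\mathbb R^3$.

2. If $q\le n/(n-1)$, $\Omega$ is convex or $C^1$, and $A$ is merely bounded, then (2)–(4) hold with $Y=L^s$ for any $s>1$. Just apply Theorem 3 with $q$ replaced by a number slightly above $n/(n-1)$.

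3. For $n=1$, solving $Du=F$ with $u=f$ at an endpoint gives (4) for all $p$ and $q$. The optimality proof in Corollary 1 also applies. It disproves the conjecture in [LSY, §4, Remark 1] that the squared $L^2$ inequality holds on an interval with the factor $|\Gamma|^2$.

With an unspecified constant in front of $\|F\|_p$, statements like (4) belong to the interpolation theory of Sobolev spaces; see DeVore and Scherer [DS] and Kislyakov and Kruglyak [KK]. We obtain the constant 1 by duality from a gradient estimate for the magnetic $p$-Laplacian. Estimates of that kind go back to Iwaniec [I] and DiBenedetto and Manfredi [DM], and Cianchi and Maz'ya [CM] treat Neumann problems with $A=0$. We prove the version we need in the appendix, by the known comparison method of [CP] and [AM].

Theorem 4(b) uses Lipschitz truncation [AF1] together with Lewis's idea of averaging over the truncation level [L]. The domain in Theorem 4(d) is a variant of the Neumann sieve [Da]. The passage from a small-volume isoperimetric inequality to a sharp Sobolev inequality, used for Theorem 5, is a familiar device [H].

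Theorems 2 and 3 are proved in Section 2, except for Theorem 2(b), which is proved in Section 3. Sections 4 and 5 treat rough domains and the critical case. Section 6 lists what we have not settled.

## 2. Proof of Theorems 2 and 3

In this section $\Omega$ is Lipschitz and $p<\infty$. Constants never depend on $f$ or $\Lambda$. We write $(V,H)=\operatorname{Re}\int_\Omega\overline V\cdot H$. The dual space $Y'$ is $L^{r'}$ if $q<\infty$ and $L^{n',\infty}$ if $q=\infty$. We have $\|H\|_r\le C\|H\|_Y$ and, by Hölder's inequality,
$$\|H\|_{Y(B)}\le C|B|^{1/r-1/p}\|H\|_{L^p(B)}. \tag{5}$$

The diamagnetic inequality $|\nabla|\psi||\le|D\psi|$ and the Poincaré–Sobolev inequality (see [S] for $q=\infty$) give
$$\|\psi\|_q\le C(\|D\psi\|_Y+\|\psi\|_1),\qquad \|\psi\|_{W^{1,p}}\le C(\|D\psi\|_p+\|\psi\|_1). \tag{6}$$
The terms $\|\psi\|_1$ can be omitted if $\psi$ vanishes on half of $\Omega$.

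Let $\mathcal N$ be the kernel of $D$ in $W^{1,1}(\Omega)$. Its elements have constant modulus, so they lie in $W^{1,\infty}$. Rellich's theorem gives, in the usual way,
$$\inf_{\phi\in\mathcal N}\|\psi-\phi\|_1\le C\|D\psi\|_1. \tag{7}$$

The following lemma is proved in the appendix.

**Lemma 1** (Gradient estimate). *Under the hypotheses of Theorem 3, let $\ell$ be a real-linear functional on $W^{1,p}(\Omega)$ that vanishes on $\mathcal N$ and satisfies $|\ell(\psi)|\le\|\psi\|_q$. Then $\frac1p\|Dw\|_p^p-\ell(w)$ has a minimizer $w$, and $V=|Dw|^{p-2}Dw$ satisfies $\|V\|_{Y'}\le C$, with $C$ independent of $\ell$.*

*Proof of Theorem 3.* If $G=0$, take $u=f$. Otherwise consider the convex set $\mathcal B=\{u\in W^{1,p}:\|Du\|_p\le\|F\|_p\}$. By the Hahn–Banach theorem,
$$\inf_{u\in\mathcal B}\|f-u\|_q=\sup_\ell\Big(\ell(f)-\sup_{\mathcal B}\ell\Big),$$
where $\ell$ runs over the real-linear functionals with $|\ell(\psi)|\le\|\psi\|_q$. Since $\mathcal N\subset\mathcal B$, only those $\ell$ that vanish on $\mathcal N$ matter.

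For such an $\ell$, take $w$ and $V$ from Lemma 1. The Euler–Lagrange equation reads $\ell(\psi)=(V,D\psi)$. Evaluating $\ell$ at a multiple of $w$ shows that $\sup_{\mathcal B}\ell\ge\|V\|_{p'}\|F\|_p$. On the other hand,
$$\ell(f)=(V,F)+(V,G)\le\|V\|_{p'}\|F\|_p+C\|G\|_Y .$$
The distance from $f$ to $\mathcal B$ is therefore at most $C\|G\|_Y$, and (4) holds with $K=2C$. ∎

For the rest of this section and for the proof of Theorem 4(b), $f$ is admissible and
$$\|f\|_q=1,\qquad F=\mathbf 1_\Lambda Df,\qquad G=\mathbf 1_\Gamma Df,\qquad \kappa=\|G\|_Y .$$
We may assume that $\|F\|_p\le e(\delta)$ and $\kappa>0$, since otherwise there is nothing to prove. By enlarging constants we may also assume that $\kappa$ is small. The next lemma is needed for the exponent $q=n/(n-1)$, and again in Section 4.

**Lemma 2** (Lipschitz truncation). *There are constants $L,C,\lambda_0$ such that for each $\lambda\ge\lambda_0$ some Lipschitz function $f_\lambda$ satisfies*
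$$\|f-f_\lambda\|_q\le C(\kappa+\lambda^{1-p/r}),\qquad \|Df_\lambda\|_p^p\le\|F\|_p^p+X(\lambda)+C\lambda^{p-r}\kappa^r, \tag{8}$$
*where*
$$X(\lambda)=L\lambda^{p-1}\int_{|F|>\lambda/2}|F|-\int_{|F|>\lambda}|F|^p\ \le\ 2^{p-1}L\|F\|_p^p .$$

*Proof.* Let $M$ be the Hardy–Littlewood maximal operator, applied to functions extended by zero. Put $B=\{x\in\Omega:M|Df|(x)>\lambda\}$. The weak-type inequality gives
$$|B|\le\frac C\lambda\int_{|Df|>\lambda/2}|Df|\le C(\lambda^{-p}+\lambda^{-r}\kappa^r). \tag{9}$$

On a Lipschitz domain one has the standard pointwise bounds, valid almost everywhere,
$$|f(x)-f(y)|\le C|x-y|\big(M|\nabla f|(x)+M|\nabla f|(y)\big),\qquad |f|\le C\|f\|_1+C\,k*\big(\mathbf 1_\Omega|\nabla|f||\big).$$
Here $k(y)=|y|^{1-n}$ for $|y|<\operatorname{diam}\Omega$, and $k=0$ elsewhere. Since $k$ is integrable and radially decreasing, the second bound implies $M|f|\le C(1+M|Df|)$. Thus $|f|$ and $M|\nabla f|$ are at most $C\lambda$ outside $B$.

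Extend $f$ from $\Omega\setminus B$ to a function $f_\lambda$ whose supremum and Lipschitz constant are at most $C\lambda$. Outside $B$ we have $Df_\lambda=Df$ and $|Df|\le\lambda$ almost everywhere. Hence
$$\|Df_\lambda\|_p^p\le\int_{|Df|\le\lambda}|Df|^p+L\lambda^{p-1}\int_{|Df|>\lambda/2}|Df| .$$
Splitting both integrals between $\Lambda$ and $\Gamma$ gives the second estimate in (8).

For large $\lambda_0$ we have $|B|\le|\Omega|/2$. By (5) and (6),
$$\|f-f_\lambda\|_q\le C\|Df-Df_\lambda\|_{Y(B)}\le C\big(\kappa+|B|^{1/r-1/p}+\lambda|B|^{1/r}\big).$$
Insert (9), and use Young's inequality in the form $(\kappa/\lambda)^{1-r/p}\le\kappa+\lambda^{1-p/r}$. This gives the first estimate. ∎

*Proof of Theorem 2(a) and (c).* The function $d$ is homogeneous and 1-Lipschitz on $L^q$. For $0<\sigma<1$ we therefore have the implication
$$\big|\|u\|_q-1\big|\le\sigma,\quad d(u)\ge\delta-\sigma\quad\Longrightarrow\quad\|Du\|_p\ge(1-\sigma)\,e(\delta-2\sigma). \tag{10}$$
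It suffices to find $u$ with $\|Du\|_p\le\|F\|_p$ that satisfies the left side of (10) with $\sigma=C\kappa$. This yields (3), and for regular $\delta$ the right side of (3) is at least $e(\delta)-C\kappa$, which is (2). If $q\ne n/(n-1)$, Theorem 3 provides such a $u$.

Let $q=n/(n-1)$, so that $r=1$. Choose a finite $s>q$ with $W^{1,p}\subset L^s$, and define $q_0\in(1,q)$ by $1/q_0+(q-1)/s=1$. Theorem 3 for the exponent $q_0$ gives $u$ with
$$\|Du\|_p\le\|F\|_p,\qquad\|f-u\|_{q_0}\le C\kappa .$$
Lemma 2 with $\lambda=\kappa^{-1/(p-1)}$ gives $f_\lambda$ with $\|Df_\lambda\|_p\le C$ and $\|f-f_\lambda\|_q\le C\kappa$.

Let $\phi\in\mathcal M$ satisfy $\|\phi\|_q\le2\|u\|_q$. No other $\phi$ is relevant for $d(u)$. By (6), the functions $v=f_\lambda-\phi$ and $\tilde v=u-\phi$ are bounded in $W^{1,p}$, hence in $L^s$. Therefore
$$\big|\|v\|_q^q-\|\tilde v\|_q^q\big|\le q\,\big\||v|+|\tilde v|\big\|_s^{q-1}\,\|f_\lambda-u\|_{q_0}\le C\kappa .$$
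Since $\|v\|_q\ge\delta-C\kappa\ge\delta/2$, it follows that $\big|\|u-\phi\|_q-\|f-\phi\|_q\big|\le C\kappa$. Taking $\phi=0$, and then the infimum over $\phi$, gives the left side of (10). ∎

## 3. The special cases $A=0$ and $p=q=2$

*Proof of Theorem 2(b).* The function $e$ is nondecreasing, so it is differentiable almost everywhere, and points of differentiability are regular.

If $A=0$, then $\mathcal M$ consists of the constants. Subtracting a nearest constant shows that $\|\nabla f\|_p\ge e(1)d(f)$. Conversely, if $\|f\|_q=d(f)=1$, some constant $c$ gives $\|f+c\|_q=1/\delta$. Hence $e(\delta)=\delta e(1)$.

If $p=q=2$, let $\mu_1<\mu_2$ be the two lowest distinct Neumann eigenvalues of $D^*D$. The spectral theorem gives $e(\delta)^2=\mu_1+(\mu_2-\mu_1)\delta^2$. In both cases $e$ is Lipschitz.

Finally, let $\mathcal M$ be linear and $\delta<1$. It is finite dimensional by Rellich's theorem. Suppose that $\|u\|_q=1$ and $\delta'\le d:=d(u)<\delta$. Let $\phi\in\mathcal M$ be nearest to $u$, so that $\|\phi\|_q\le2$, and put
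$$t=\frac{\delta-d}{\delta(1-d)}\le\min\Big\{1,\frac{\delta-\delta'}{\delta(1-\delta)}\Big\}.$$
Then $d(u-t\phi)=d$ and, by convexity, $\|u-t\phi\|_q\le1-t(1-d)=d/\delta$. Thus $u-t\phi$ is admissible, and $(1-2t)e(\delta)\le\|Du\|_p+2tE$. This shows that $\delta$ is regular. ∎

Theorem 3 also transfers any inequality $\Phi(f)\le\|Df\|_p$, with $\Phi$ Lipschitz on $L^q$, to punctured domains. Indeed,
$$\Phi(f)\le\Phi(u)+C\|f-u\|_q\le\|Df\|_{L^p(\Lambda)}+C\|Df\|_{Y(\Gamma)} .$$
Two choices of a seminorm $\Phi$ give the following.

**Corollary 2** (Inequalities for all $f$). *Assume the hypotheses of Theorem 3, and let $f\in W^{1,p}(\Omega)$. If $A=0$, $g\in L^{q'}$ and $\int g=1$, then*
$$\Big\|f-\int fg\Big\|_q\le S\,\|\nabla f\|_{L^p(\Lambda)}+C\|\nabla f\|_{Y(\Gamma)},$$
*where $S$ is the best constant for $\Lambda=\Omega$. If $p=q=2$ and $n\ge3$, then*
$$\big(\mu_1\|f\|_2^2+(\mu_2-\mu_1)d(f)^2\big)^{1/2}\le\|Df\|_{L^2(\Lambda)}+C\|Df\|_{L^{2n/(n+2)}(\Gamma)} .$$

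On these domains the first inequality supplies the sharp constant that is left unspecified in [LSY, Thm. 4].

## 4. Proof of Theorem 4 and Corollary 1

*Proof of Theorem 4(a).* We adapt the compactness argument of [LSY]. If the claim fails, there are admissible $f_j$ with $\|f_j\|_\infty=1$ and
$$Df_j=F_j+G_j,\qquad\|F_j\|_p\le e(\delta)-\varepsilon,\qquad\|G_j\|_{L^{n,1}}\to0 .$$
By Gagliardo's theorem [Ad, Thm. 4.8], $\Omega$ is a finite union of Lipschitz domains. In each of them, the local form of the embedding in [S] bounds $|f_j(x)-f_j(y)|$ by a multiple of the $L^{n,1}$-norm of $\nabla f_j$ over the ball $B_{C|x-y|}(x)$. By (5),
$$|f_j(x)-f_j(y)|\le C|x-y|^{1-n/p}+C\|G_j\|_{L^{n,1}} .$$
The Arzelà–Ascoli argument gives a subsequence converging uniformly to some $f$, and then $F_j\to Df$ weak-$*$ in $L^p$. So $f$ is admissible, $\|f\|_\infty=1$ and $\|Df\|_p\le e(\delta)-\varepsilon$. This contradicts the definition of $e(\delta)$. ∎

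*Proof of Theorem 4(b).* We use Lemma 2 and average $X(\lambda)$. Put
$$a=\kappa^{-r/(4(p-r))},\qquad\eta=\min\{1,(p-1)/(2^pL)\}.$$
For $t\ge0$ and $t_0=\min\{t,a^2\}$,
$$\int_a^{a^2}\big(L\lambda^{p-1}t\,\mathbf 1_{\lambda<2t}-t^p\,\mathbf 1_{\lambda<t}\big)\lambda^{\eta-1}\,d\lambda\le t^p\Big(\frac{2^pL}{p-1}\,t_0^\eta-\frac{t_0^\eta-a^\eta}{\eta}\Big)\le\frac{a^\eta}{\eta}\,t^p .$$
Set $t=|F(x)|$ and integrate over $\Omega$. Since $\int_a^{a^2}\lambda^{\eta-1}d\lambda=a^\eta(a^\eta-1)/\eta$, some $\lambda\in[a,a^2]$ satisfies $X(\lambda)\le\|F\|_p^p/(a^\eta-1)$. For this $\lambda$, (8) gives
$$\|f-f_\lambda\|_q\le C\kappa^{1/4},\qquad\|Df_\lambda\|_p^p\le\|F\|_p^p+C\kappa^\theta,\qquad\theta=\min\Big\{\frac14,\frac{\eta r}{4(p-r)}\Big\}.$$
By (10) and the regularity of $\delta$, we have $\|Df_\lambda\|_p\ge e(\delta)-C\kappa^{1/4}$. Since $e(\delta)>0$, it follows that
$$\|F\|_p\ge e(\delta)-C\kappa^\theta\ge e(\delta)-\varepsilon-C'\varepsilon^{1-1/\theta}\kappa .$$
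This is the claim, with $\beta=1/\theta-1$. ∎

*Proof of Theorem 4(c).* Here $f$ is admissible if and only if it has mean zero. Let $\nu=3/5$. In polar coordinates let $\Omega$ be the sector $0<\varrho<1$, $0<\vartheta<\pi/\nu$, or its product with $(0,1)$ if $n=3$.

The lowest nonconstant Neumann eigenfunction is $f=J_\nu(j\varrho)\cos\nu\vartheta$, where $j<2$ is the first positive zero of $J_\nu'$. Near $\varrho=0$ we have $|\nabla f|\asymp\varrho^{\nu-1}$. Normalize $f$ in $L^2$ and take $\Gamma=\{\varrho<t\}$. Then
$$\|\nabla f\|_{L^2(\Lambda)}\le e(1)-ct^{2\nu},\qquad\|\nabla f\|_{L^r(\Gamma)}\le Ct^{\nu-1+2/r}.$$
With $\varepsilon=ct^{2\nu}/2$ we obtain $C(\varepsilon)\ge c'\,t^{\nu+1-2/r}$. Now insert $r=1$ for $n=2$ and $r=6/5$ for $n=3$. ∎

*Proof of Theorem 4(d).* Let $Q=(0,1)^2$. For a nonempty open set $U\subset(0,1)$, let $\Omega_U$ consist of $Q$, its mirror image in the line $x=0$, and the openings $\{0\}\times U$. This domain has the cone property.

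Let $\mu(U)\le\pi/2$ be the least value of $\|\nabla\phi\|_{L^2(Q)}/\|\phi\|_{L^2(Q)}$ among functions whose trace vanishes on $\{0\}\times U$. For even functions of mean zero the corresponding quotient is at least $\pi$. Splitting into even and odd parts therefore shows that $e(1)=\mu(U)$ on $\Omega_U$.

We need two facts about an open interval $I\subset(0,1)$ disjoint from $U$.

(i) $\mu(U\cup I)>\mu(U)$. Otherwise a nonnegative minimizer for $U$ would vanish on $\{0\}\times I$. Its even reflection solves the eigenvalue equation across that segment, so this contradicts the strong maximum principle.

(ii) There are finite unions of intervals $I'\subset I$, of arbitrarily small measure, with $\mu(U\cup I')$ arbitrarily close to $\mu(U\cup I)$. To see this, cut $I$ into $N$ equal pieces and let $I'_N$ consist of the initial fraction $\sigma$ of each. Along a subsequence, the normalized minimizers $\phi_N$ for $U\cup I_N'$ converge weakly in $W^{1,2}(Q)$ to some $\phi$, and their traces converge in $L^2$. Then $\sigma\int_I|\phi|^2=\lim\int_{I'_N}|\phi_N|^2=0$, and (ii) follows by lower semicontinuity.

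Let $I_k=(2^{-k},2^{1-k})$ and $U_1=I_1$. Suppose that $V_k=U_1\cup\dots\cup U_k$ has been constructed, with $U_j\subset I_j$. By (i), choose $0<\varepsilon_k<1/k$ with $\mu(V_k\cup I_{k+1})\ge\mu(V_k)+4\varepsilon_k$. Choose a bounded $\phi_k$, normalized in $L^2(Q)$ and vanishing on $\{0\}\times V_k$, with $\|\nabla\phi_k\|_{L^2(Q)}\le\mu(V_k)+\varepsilon_k$. Put
$$s_k=\frac{\varepsilon_k}{\|\phi_k\|_\infty\,\Theta(\varepsilon_k)} .$$
By (ii), choose a finite union of intervals $U_{k+1}\subset I_{k+1}$ with
$$\mu(V_{k+1})\ge\mu(V_k)+3\varepsilon_k,\qquad|U_{k+1}|\le2^{-k-2}\min_{j\le k}s_j .$$
Let $U=\bigcup U_k$ and $\Omega=\Omega_U$. Then $e(1)\ge\mu(V_k)+3\varepsilon_k$ for every $k$.

Fix $k$. The set $\bigcup_{j>k}U_j$ lies in a finite union $T$ of intervals with $|T|\le s_k/2$. Let $f$ be the odd extension of $\phi_k$, multiplied by $\min\{1,\operatorname{dist}(\cdot,\{0\}\times T)/t\}$. Then $f\in W^{1,2}(\Omega)$ is admissible. Let $\Gamma$ be the $t$-neighbourhood of $\{0\}\times T$ in $\Omega$. As $t\to0$,
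$$\|f\|_2\to\sqrt2,\qquad\|\nabla f\|_{L^2(\Lambda)}\le\sqrt2\,(\mu(V_k)+\varepsilon_k),\qquad\|\nabla f\|_{L^1(\Gamma)}\le2|T|\,\|\phi_k\|_\infty+o(1).$$
Inequality (1) with $\varepsilon=\varepsilon_k$ now gives $C(\varepsilon_k)\|\phi_k\|_\infty s_k\ge\sqrt2\,\varepsilon_k$. Hence $C(\varepsilon_k)\ge\Theta(\varepsilon_k)$. ∎

*Proof of Corollary 1.* The first statement follows from (5), together with Theorem 4(a) when $q=\infty$.

For the second, let $A=0$. If $r=1$, let $f$ rise linearly from 0 to 1 across a slab of width $t$ that cuts $\Omega$, and let $\Gamma$ be the part of $\Omega$ in the slab. If $r>1$, let $f$ be a rescaled bump of height $t^{-n/q}$ supported in a ball $\Gamma$ of radius $t$. In both cases, as $t\to0$,
$$\nabla f=0\ \text{ on }\Lambda,\qquad d(f)\ge c>0,\qquad\|\nabla f\|_p\asymp|\Gamma|^{1/p-1/r}.$$
After subtraction of a nearest constant, $f$ is admissible. It violates the inequality with any larger exponent. ∎

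## 5. The critical case

*Proof of Theorem 5.* Let $S$ be the best constant in $\|\nabla U\|_p\ge S\|U\|_q$ on the orthant $O=(0,\infty)^n$. By reflection and [T], equality holds for no nonzero function of bounded support. Concentrating almost optimal functions at a vertex of the cube shows that $E\le S$. We prove that, for large $m$, every $f\ne0$ satisfies $\|Df\|_p>S\|f\|_q$.

Ritoré and Vernadakis [RV, §6] showed that, in a convex polytope, the sets of least relative perimeter with sufficiently small volume are balls centred at a vertex of smallest solid angle. Let this apply to the cube for volumes up to $v_0\le1/2$. The usual coarea argument then gives the following. If $h\ge0$ and $|\{h>0\}|\le v_0$, the radially decreasing rearrangement $h^\#$ on $O$ satisfies $\|\nabla h^\#\|_p\le\|\nabla h\|_p$.

Let $u=|f|$ and $\tau=\inf\{t\ge0:|\{u>t\}|\le v_0\}$. Fix a smooth radial $\chi\ge0$ of bounded support that equals 1 on the part of $O$ of volume 1 nearest the origin. Put $U=((u-2\tau)_+)^\#+2\tau\chi$. Then $\|U\|_q\ge\|u\|_q$, and the gradients of the two terms have disjoint supports. Therefore
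$$S^p\|f\|_q^p<\int_O|\nabla U|^p\le\int_{u>2\tau}|Df|^p+c_1\tau^p,\qquad c_1=2^p\int_O|\nabla\chi|^p .$$
It remains to show that $\int_{u\le2\tau}|Df|^p\ge c_1\tau^p$. Suppose not, and normalize $\tau=1$. Then $|\{u\ge1\}|\ge v_0$ and $|\{u\le1\}|\ge1/2$.

Let $s=|\{1\le u\le3/2\}|$. If $s<v_0/2$, then $|\{u>3/2\}|\ge v_0/2$. The $L^1$ Poincaré inequality, applied to $u$ truncated at the levels $1$ and $3/2$, then gives
$$c\le\int_{1<u<3/2}|\nabla u|\le s^{1-1/p}c_1^{1/p}.$$
So in either case $s\ge s_0>0$, with $s_0$ independent of $m$ and $f$.

Let $\zeta$ equal 1 on $[0,3/2]$ and 0 on $[2,\infty)$, and be linear in between. Then $g=\zeta(u)f$ satisfies
$$\|Dg\|_p^p\le5^pc_1,\qquad\|g\|_p^p\ge s_0 .$$
For $m=1$ the operator $D$ has trivial kernel, because $\operatorname{curl}A\neq0$. So $\|D\psi\|_p\ge c_2\|\psi\|_p$ for $m=1$, with $c_2>0$, by (6) and (7). For general $m$, divide the cube into cubes of side $1/m$. A dilation and a gauge transformation reduce each of them to the case $m=1$, whence $\|Dg\|_p\ge mc_2\|g\|_p$. This is a contradiction for large $m$. ∎

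## 6. Open problems

- Does (2) hold for every $\delta$? For general $A$, $p$ and $q$ we obtain only (3) on a possible null set of values. The obstacle is that nothing is known here about the shape of $\mathcal M$.
- Theorems 2, 3 and 4(b) leave out $p=\infty$, and Theorem 5 leaves out $p=1$.
- We do not know the weakest assumptions that can replace (H2), nor the best exponent $\beta$ for a given Lipschitz domain.

## Appendix: Gradient estimates for the magnetic $p$-Laplacian

Here $\Omega$ is convex or $C^1$, and $\Omega_\rho(x)=\Omega\cap B_\rho(x)$. We use two published results on weak solutions $v$, with values in $\mathbb C=\mathbb R^2$, of $\operatorname{div}(|\nabla v|^{p-2}\nabla v)=0$, $1<p<\infty$. Let $B$ be a ball of radius $R$, and let $\frac14B$ be the concentric ball of radius $R/4$.

**(R1)** If $v$ is a solution in $B$, then on $\frac14B$ the supremum of $|\nabla v|$, and $R^\gamma$ times the $C^{0,\gamma}$-seminorm of $\nabla v$, are at most $C(R^{-n}\int_B|\nabla v|^p)^{1/p}$, for some $\gamma>0$ [U], [AF2]. By even reflection the same holds in a half-ball with the Neumann condition on the flat part.

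**(R2)** Let $\Omega$ be convex and let $B$ be centred on $\partial\Omega$. If $v$ is a solution in $\Omega\cap B$ with the Neumann condition on $\partial\Omega\cap B$, then $|\nabla v|^p\le CR^{-n}\int_{\Omega\cap B}|\nabla v|^p$ on $\Omega\cap\frac14B$. Here $C$ depends only on $n$, $p$ and $R^n/|\Omega\cap\frac14B|$ [BL, Thm. 1.1].

Put $\omega=0$ if $\Omega$ is convex. Otherwise let $\omega(\rho)$ bound the slope of $\partial\Omega$ over its tangent planes within distance $100\rho$ of the point of tangency. Then $\omega(\rho)\to0$ as $\rho\to0$, and $\omega(\rho)\le C\rho^\alpha$ under (H2).

For $x\in\Omega$ and small $\rho$, write
$$[H]=\Big(\rho^{-n}\int_{\Omega_{100\rho}(x)}|H|^p\Big)^{1/p}.$$
Call $\psi\in W^{1,p}(\Omega)$ *local* if it vanishes outside $\Omega_{100\rho}(x)$. Local functions satisfy $[\psi]\le C\rho[\nabla\psi]$ and $\|\psi\|_{n'}\le C\|\nabla\psi\|_1$.

**Lemma 3** (Comparison). *Let $w$ minimize $\frac1p\|Dw\|_p^p-\ell(w)$, and let $\rho\le\rho_0(\Omega)$. Suppose that $\rho+\omega(\rho)\le\eta\le1$, that $m>0$, and that*
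$$[Dw]\le m,\qquad[Aw]\le\eta m,\qquad|\ell(\psi)|\le\eta\,m^{p-1}\rho^n[\nabla\psi]\quad\text{for all local }\psi. \tag{11}$$
*Put $\sigma=\min\{1,p/2\}$. Then there is a field $Z$ on $\Omega_\rho(x)$ with*
$$|Z|\le Cm,\qquad\rho^{-n}\int_{\Omega_\rho(x)}|Dw-Z|^p\le C\eta^\sigma m^p .$$
*If $\Omega$ is $C^1$, one can also arrange that $|Z(y)-Z(\tilde y)|\le Cm(|y-\tilde y|/\rho)^\gamma$, provided $\omega$ is taken to be the slope bound. The constant $C$ depends only on $\Omega$, $p$ and a bound for $\|A\|_\infty$.*

*Proof.* We first choose a ball $B$, a model region $U\subset B$ and a map $T$. If $B_{4\rho}(x)\subset\Omega$, take $U=B=B_{4\rho}(x)$ and $T=\mathrm{id}$. Otherwise choose $z\in\partial\Omega$ with $|z-x|\le4\rho$, and take $B=B_{40\rho}(z)$.

- In the convex case, put $U=\Omega\cap B$ and $T=\mathrm{id}$.
- In the $C^1$ case, use coordinates in which $z=0$ and $\Omega$ is locally $\{y_n>\chi(y')\}$, with $\nabla\chi(0)=0$. Put $U=B\cap\{y_n>0\}$ and $T(y)=(y',y_n+\chi(y'))$.

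In every case $T$ preserves volume, $|\nabla T-I|\le\omega(\rho)$, and
$$\Omega_\rho(x)\subset T(U\cap\tfrac14B),\qquad T(U)\subset\Omega_{100\rho}(x).$$

Let $\|\cdot\|$ be the $L^p(U)$-norm for the measure $\rho^{-n}dy$, and put $\tilde w=w\circ T$. Let $v$ minimize $\|\nabla v\|$ subject to $v-\tilde w$ lying in the $W^{1,p}(U)$-closure of the restrictions of $C_c^\infty(B)$. Then $\|\nabla v\|\le\|\nabla\tilde w\|\le Cm$.

The function $\psi=(v-\tilde w)\circ T^{-1}$, extended by zero, is local. It satisfies $[\nabla\psi]\le Cm$ and $[\psi]\le C\rho m$. By (11),
$$\|(Dw)\circ T-\nabla\tilde w\|+\|(D(w+\psi))\circ T-\nabla v\|\le C\eta m,\qquad|\ell(\psi)|\le C\eta m^p\rho^n .$$
Comparing the energies of $w$ and $w+\psi$ therefore gives $\|\nabla\tilde w\|^p\le\|\nabla v\|^p+C\eta m^p$.

The minimality of $v$ gives $\|\nabla v\|\le\|\nabla(v+\tilde w)/2\|$. Since $L^p$ is uniformly convex with modulus of power type $\max\{p,2\}$, we conclude that
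$$\|\nabla\tilde w-\nabla v\|^p\le C\eta^\sigma m^p .$$
By (R1) or (R2), the field $Z=(\nabla v)\circ T^{-1}$ has the required properties. ∎

*Proof of Lemma 1.* By (6) and (7), $|\ell(\psi)|\le C\|D\psi\|_Y$. So a minimizer $w$ exists, and after subtracting an element of $\mathcal N$ we have $\|w\|_{W^{1,p}}\le C$. By the Hahn–Banach theorem, $\ell(\psi)=(W,D\psi)$ for some $W$ with $\|W\|_{Y'}\le C$. Put
$$g=|Dw|^p,\qquad k=|w|^p+|W|^{p'},\qquad\Psi_h(\lambda)=\int_{h>\lambda}h .$$

*Step 1: a level set inequality.* Fix $0<\eta\le1$. By Hölder's inequality there are $R_\eta\ge1$ and $\rho_\eta>0$ such that Lemma 3 applies whenever $\rho\le\rho_\eta$ and $m^p\ge\rho^{-n}\int_{\Omega_{100\rho}(x)}(g+R_\eta k)$. Put
$$J(x,\tau)=\tau^{-n}\int_{\Omega_\tau(x)}(g+R_\eta k),\qquad\lambda_0=(5/\rho_\eta)^n\int_\Omega(g+R_\eta k).$$

Let $\lambda>\lambda_0$. For almost every $x$ with $g(x)>\lambda/|B_1|$ there is a largest $\tau$ with $J(x,\tau)=\lambda$, and this $\tau$ is less than $\rho_\eta/5$. Vitali's lemma selects disjoint balls $B_{\tau_j}(x_j)$ of this kind whose fivefold enlargements cover all these points.

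By the maximality of $\tau_j$, Lemma 3 applies at $x_j$ with $\rho=5\tau_j$ and $m^p=100^n\lambda$. If $c_1\ge1/|B_1|$ is large enough, then $|Dw|\le2|Dw-Z|$ wherever $g>c_1\lambda$. Hence
$$\Psi_g(c_1\lambda)\le C\eta^\sigma\sum_j\lambda\tau_j^n .$$
Let $c_0=1/(4|B_1|)$. In the identity $\lambda\tau_j^n=\int_{\Omega_{\tau_j}(x_j)}(g+R_\eta k)$, the values of $g$ and of $R_\eta k$ below $c_0\lambda$ contribute at most half of the total. Summing over the disjoint balls, we obtain
$$\Psi_g(c_1\lambda)\le C\eta^\sigma\big(\Psi_g(c_0\lambda)+\Psi_{R_\eta k}(c_0\lambda)\big),\qquad\lambda>\lambda_0, \tag{12}$$
with $c_0$, $c_1$ and $C$ independent of $\eta$.

Let $1<s<\infty$. We have $\|h\|_s^s=(s-1)\int_0^\infty\lambda^{s-2}\Psi_h(\lambda)\,d\lambda$ and $\|h\|_{L^{s,\infty}}^s\asymp\sup_\lambda\lambda^{s-1}\Psi_h(\lambda)$. Multiply (12) by $\lambda^{s-2}$ and integrate over $(\lambda_0,\lambda_1)$, or multiply by $\lambda^{s-1}$ and take the supremum there. The resulting quantities are finite because $\Psi_g\le\|g\|_1$. Choose $\eta$ so small that the term containing $g$ on the right is absorbed, and let $\lambda_1\to\infty$. This yields
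$$\|g\|_s\le C(\|g\|_1+\|k\|_s),\qquad\|g\|_{L^{s,\infty}}\le C(\|g\|_1+\|k\|_{L^{s,\infty}}). \tag{13}$$

*Step 2: the case (H1).* Let $q=\infty$. Then $p>n$, so $w$ is bounded. The second estimate in (13), with $s=n'/p'$, bounds $|V|=g^{1/p'}$ in $L^{n',\infty}$.

Let $q<\infty$. For finite $t$ with $p<t\le(p-1)r'$, the first estimate in (13) with $s=t/p$ turns a bound for $w$ in $L^t$ into a bound in $W^{1,t}$. Alternating this with Sobolev's inequality, we reach $t=(p-1)r'$ in finitely many steps. This bounds $V$ in $L^{r'}$.

*Step 3: the case (H2).* Now $q<n/(n-1)$ and $r'=\infty$. The iteration of Step 2 bounds $w$ in $W^{1,t}$ for every finite $t$, and hence in $L^\infty$. We may assume that $\alpha\le1-n/q'$.

Fix $x$ and multiply all functions by $e^{iA(x)\cdot(y-x)}$. This replaces $A$ by $A-A(x)$, which is $O(\rho^\alpha)$ on $\Omega_{100\rho}(x)$, and it preserves the bound on $\ell$. For local $\psi$,
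$$|\ell(\psi)|\le\|\psi\|_q\le C\rho^{1-n/q'}\|\psi\|_{n'}\le C\rho^{\alpha}\rho^n[\nabla\psi].$$
Thus, for small $\rho$, Lemma 3 applies with $\eta=C\rho^\alpha$ and $m=C_t\rho^{-n/t}\ge1$, for any finite $t\ge p$. The phase factor equals $1+O(\rho)$ on $\Omega_\rho(x)$. For $\tau=\rho^{1+\mu}$ with $\mu=\alpha\sigma/(2n)$ we therefore get
$$\Big(\tau^{-n}\int_{\Omega_\tau(x)}|Dw-Z(x)|^p\Big)^{1/p}\le C_t\,\rho^{-n/t}\big(\rho^{\alpha\sigma/(2p)}+\rho^{\gamma\mu}\big).$$
If $t$ is fixed large enough, the right side is at most a constant times a positive power of $\tau$, uniformly in $x$. By Campanato's criterion, $Dw$ is bounded in a Hölder norm. In particular $\|V\|_\infty\le C$. ∎
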